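\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\CK}{{\cal K}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CP}{{\cal P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\scl}[1]{\langle{#1}\rangle}
\title{The Universal Locally Projective Polytopes\\ of Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification of the universal regular polytopes with spherical or
projective facets and vertex figures is completed: existence and finiteness are
decided in every rank. The critical cases have hemi-120-cells as facets, and
simplices or hemi-600-cells as vertex figures. Both are infinite, because their
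groups map onto 18-dimensional crystallographic groups with point group
$C_2\times Sp_4(4)$. It follows that five is the only rank containing an
infinite locally projective regular polytope, and the only rank containing
infinitely many finite ones.
\end{abstract}

\section{Introduction}
\label{intro}

The problem solved here has a geometric and an algebraic form. Geometrically,
it asks which regular polytopes can be assembled from tessellations of spheres
and real projective spaces, and when the assembly must close up after finitely
many steps. Algebraically, it concerns a string Coxeter group that becomes
finite when either end node is deleted. One factors out the central inversion
of one or both of these finite subgroups, and asks whether the result
collapses, is finite, or is infinite.

We use the language of abstract polytopes, for which see \cite{ms}. A regular
polytope is {\it spherical} if it is a regular tessellation of a sphere. It is
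{\it projective} if it is the quotient $\CK/2$ of a centrally symmetric convex
regular polytope $\CK$ by its central inversion. It is {\it locally
projective} if its facets and vertex figures are spherical or projective, and
at least one of the two is projective. (A wider definition, which agrees with
this one in rank 4, is considered in Section~\ref{wide}.) If some regular
polytope has facets $\CK$ and vertex figures $\CL$, then all such polytopes are
quotients of a {\it universal} one, $\{\CK,\CL\}$. To classify the locally
projective regular polytopes means to decide which of these universal
polytopes exist, and which are finite.

In rank 4 the answer is known. The examples include Gr\"unbaum's 11-cell
\cite{gr} and Coxeter's 57-cell \cite{cox}. Hartley and Leemans \cite{hl}
proved that $\{\{5,3\},\{3,5\}/2\}$ is finite, with group
$J_1\times L_2(19)$, and Hartley \cite{h4} gave the full list. It has seventeen
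members, all finite, although several have hyperbolic Schl\"afli symbols.

In higher rank, finite examples come from euclidean tessellations (see
\cite{mc}, \cite{hcube} and Section 14A of \cite{ms}). An infinite example,
$\{\{5,3,3\}/2,\{3,3,4\}\}$, comes from the theory of polytopes whose vertex
figures are cross-polytopes (Theorem 8E10 of \cite{ms}). To our knowledge, the
types $\{5,3,3,3\}$ and $\{5,3,3,5\}$ had not been settled. The critical cases
are
$$\CP_3=\{\{5,3,3\}/2,\{3,3,3\}\}\quad\mbox{and}\quad
\CP_5=\{\{5,3,3\}/2,\{3,3,5\}/2\}.$$
The first is an instance of Problem 12 of \cite{sw} with simplices as vertex
figures, a situation singled out there as open. The second is the rank 5
counterpart of the 57-cell.

We prove that both exist and are infinite, and finish the classification.
The outcome is Theorem~\ref{main} and Table~\ref{list}. In particular, {\it a
universal locally projective regular polytope is infinite if and only if it or
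its dual has type $\{5,3,3,3\}$, $\{5,3,3,4\}$ or $\{5,3,3,5\}$.} The proofs
quote a few character values from \cite{atlas} and \cite{modatlas}, and can
otherwise be followed by hand.

Four standard facts will be used. Let $G=\scl{s_0,\dots,s_{n-1}}$ be generated
by involutions, with $s_is_j=s_js_i$ for $|i-j|>1$. Call
$H=\scl{s_0,\dots,s_{n-2}}$ its {\it facet group} and
$H'=\scl{s_1,\dots,s_{n-1}}$ its {\it vertex group}. We say that $G$ is a
{\it C-group} if it is the group of a regular polytope with these
distinguished generators.
\begin{itemize}
\item[(A)] If $H$ and $H'$ are C-groups and
$H\cap H'=\scl{s_1,\dots,s_{n-2}}$, then $G$ is a C-group (2E16 of \cite{ms}).
\item[(B)] If $G$ maps onto a C-group of the same rank, generators to
generators, and the map is injective on $H$ or on $H'$, then $G$ is a C-group
(2E17 of \cite{ms}).
\item[(C)] If a regular polytope with facets $\CK$ and vertex figures $\CL$
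exists, the group of $\{\CK,\CL\}$ is the Coxeter group of its type modulo the
extra relations of $\CK$ and $\CL$ (Section 4A of \cite{ms}). For us these
relations say that one or two central inversions are trivial.
\item[(D)] Let $G$ be an infinite, residually finite C-group with $H$ and $H'$
finite. Then its polytope has infinitely many finite regular quotients with
the same facets and vertex figures. Indeed, (A) applies to $G/N$ for every
normal subgroup $N$ with $N\cap HH'=\{1\}$ (compare Section 4C of \cite{ms}).
\end{itemize}

In Section~\ref{finite}, the groups $[5,3,3,3]$ and $[5,3,3,5]$ are mapped onto
$Sp_4(4)$. In Section~\ref{affine}, these maps are lifted to affine actions,
which settle $\CP_3$ and $\CP_5$. Section~\ref{rest} treats all other cases and
tabulates the result. Section~\ref{wide} gives two results for the wider
definition, one of which extends the $J_1$ polytope of \cite{hl} to rank 5.

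For $p\in\{3,5\}$, let $W_p=[5,3,3,p]=\scl{s_0,\dots,s_4}$. Let
$z=(s_0s_1s_2s_3)^{15}$ be the central inversion of its facet group. When
$p=5$, let $z'=(s_1s_2s_3s_4)^{15}$ be that of its vertex group.

\section{Two Finite Quotients.}
\label{finite}

We begin by reducing the reflection representation modulo 2. Modular reduction
is a familiar source of polytopes; see \cite{mons}, and \cite{bfl} for
orthogonal and symplectic groups in characteristic 2.

Write $\F_4=\{0,1,\tau,\tau^2\}$. Let $E$ be the space over $\F_4$ with basis
$a_0,\dots,a_3$, carrying the nondegenerate alternating form given by
$$(a_0,a_1)=\tau,\qquad (a_1,a_2)=(a_2,a_3)=1,\qquad
(a_i,a_j)=0\ \mbox{ for }|i-j|>1.$$
Put $a_4=\lambda a_0+\mu a_2$, where $(\lambda,\mu)=(\tau^2,1)$ if $p=3$, and
$(\lambda,\mu)=(1,\tau)$ if $p=5$. Then $a_4$ is orthogonal to $a_0$, $a_1$ and
$a_2$, and $(a_3,a_4)=\mu$. In both cases
\begin{equation}
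\label{lm}
1+\lambda+\mu\neq0.
\end{equation}
Let $t_i\in Sp_4(4)$ be the transvection $x\mapsto x+(x,a_i)a_i$. Let $q$ be the
quadratic form with polar form $(\ ,\ )$ and $q(a_0)=\dots=q(a_3)=1$. Note that
$t_i$ preserves $q$ exactly when $q(a_i)=1$.

\begin{lemma}
\label{sp}
The assignment $s_i\mapsto t_i$ defines a homomorphism of $W_p$ onto $Sp_4(4)$.
On the facet group its kernel is $\scl z$ and its image is $O(q)=O_4^+(4)$. On
the vertex group its kernel is trivial if $p=3$, and is $\scl{z'}$ if $p=5$.
\end{lemma}

\begin{proof}
Let $c=(a_i,a_j)$. If $c=0$ then $t_i$ and $t_j$ commute. Otherwise $t_it_j$
acts on the plane $\scl{a_i,a_j}$ as an element of $SL_2(4)$ of trace $c^2$, and
fixes the perpendicular plane pointwise. Its order is then 3 if $c=1$, and 5 if
$c=\tau$. So the Coxeter relations hold.

Let $\phi=(1+\sqrt5)/2$, so that $\Z[\phi]/2\Z[\phi]=\F_4$. As a module for the
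facet group, $E$ is the reduction modulo 2 of the $\Z[\phi]$-span of the roots
of $[5,3,3]$. Since $z$ acts on the roots as $-1$, it acts trivially on $E$.
The group $[5,3,3]/\scl z\cong A_5\wr C_2$ has order 7200, and its only proper
nontrivial normal subgroup is its rotation subgroup. As $t_1t_2\neq1$, it acts
faithfully. The full orthogonal groups $O_4^+(4)$ and $O_4^-(4)$ have orders
7200 and 8160, so the image is $O(q)=O_4^+(4)$.

For $p=5$, the same argument with the basis $a_4,a_3,a_2,a_1$ applies to the
vertex group. For $p=3$, the vertex group $S_5$ acts faithfully because
$t_1t_2\neq1$. Finally $q(a_4)=(\lambda+\mu)^2\neq1$ by (\ref{lm}). Thus $t_4$
lies outside $O_4^+(4)$, which is a maximal subgroup of $Sp_4(4)$ \cite{atlas}.
\end{proof}

The simple group $Sp_4(4)$, of order 979200, has three classes of involutions.
An involution $g$ is either a transvection, or has $g-1$ of rank 2. In the
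latter case we call $g$ {\it alternating} if $(x,gx)=0$ for all $x$, and {\it
non-alternating} otherwise. The group has a rational-valued irreducible
character $\chi$ of degree 18. The values we need, taken from the entry
$S_4(4)$ of \cite{atlas}, are in Table~\ref{chi}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|r|r|}
\hline
Element & Centralizer order & $\chi$\\
\hline
identity & 979200 & 18\\
transvection & 3840 & $-6$\\
alternating involution & 3840 & $-6$\\
non-alternating involution & 256 & 2\\
order 3 & 180 & 0\\
order 5, fixing a plane pointwise & 300 & 3\\
\hline
\end{tabular}
\caption{Some Values of the Character of Degree 18 of $Sp_4(4)$.}
\label{chi}
\end{center}
\end{table}

For $J\subseteq\{0,\dots,4\}$, let $d_J$ be the dimension of the fixed space of
$\scl{t_j:j\in J}$ in a representation affording $\chi$.

\begin{lemma}
\label{dims}
We have $d_i=6$ for each $i$, $d_{ij}=0$ if $|i-j|=1$, $d_{ij}=2$ if
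$|i-j|>1$, and $d_{024}=1$.
\end{lemma}

\begin{proof}
We average $\chi$ over each subgroup. First, $d_i=(18-6)/2=6$. The dihedral
groups of orders 6 and 10 give $(18-3\cdot6+2\cdot0)/6=0$ and
$(18-5\cdot6+4\cdot3)/10=0$.

Let $|i-j|>1$ and $g=t_it_j$. The vectors $a_i$ and $a_j$ are independent, so
$g-1$ has rank 2 and $(x,gx)=(x,a_i+a_j)^2$ is not identically zero. Hence $g$
is non-alternating, and $d_{ij}=(18-2\cdot6+2)/4=2$.

Now let $g=t_0t_2t_4$. The map $g-1$ sends $x$ to the combination of $a_0$ and
$a_2$ whose coefficients are obtained from $(x,a_0)$ and $(x,a_2)$ by the matrix
$$\begin{pmatrix}1+\lambda^2&\lambda\mu\\ \lambda\mu&1+\mu^2\end{pmatrix}.$$
The determinant is $(1+\lambda+\mu)^2\neq0$, so $g-1$ has rank 2. Also
$(x,gx)=(x,a_0+a_2+a_4)^2$, and $a_0+a_2+a_4\neq0$. So $g$ is non-alternating,
and $d_{024}=(18-3\cdot6+3\cdot2+2)/8=1$.
\end{proof}

Since $d_{024}=1$, the character $\chi$ occurs exactly once in a permutation
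character. Its Schur index is therefore 1, and it is afforded by a
representation over $\Q$.

\section{The Groups of $\CP_3$ and $\CP_5$.}
\label{affine}

Let $V=\Q^{18}$ afford $\chi$, and give $V$ an invariant positive definite inner
product. We let $W_p$ act on $V$ with a change of sign: the generator $s_i$
acts as $-t_i$. Since $Sp_4(4)$ is simple, the image of $W_p$ in $GL(V)$ is
$\{\pm1\}\times Sp_4(4)$. The elements $z$ and $z'$ have even length, so they
act trivially by Lemma~\ref{sp}.

The next step is to attach translation parts to the generators. We compare the
number of ways of doing so with the number that merely move the origin, as in
Scott's inequality \cite{scott}. Counting one pair of generators at a time
gives 18 on both sides. The three commuting generators $s_0,s_2,s_4$ supply one
more dimension.

\begin{lemma}
\label{nofix}
There is an action of $W_p$ on $V$ by affine isometries, with the above linear
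part, that has no fixed point.
\end{lemma}

\begin{proof}
Let $V_i$ be the $(-1)$-eigenspace of $s_i$, that is, the fixed space of $t_i$.
Let $V_J=\bigcap_{j\in J}V_j$, so that $\dim V_J=d_J$. For any choice of vectors
$v_i\in V_i$, the maps
$$\sigma_i(x)=s_ix+v_i\qquad(0\leq i\leq4)$$
are involutions, and the fixed set of $\sigma_i$ is $\frac12v_i+V_i^\perp$. Thus
$\sigma_i$ and $\sigma_j$ have a common fixed point if and only if $v_i-v_j$
lies in $V_i^\perp+V_j^\perp$, that is,
\begin{equation}
\label{cond}
v_i-v_j\perp V_{ij}.
\end{equation}
In that case $\sigma_i\sigma_j$ has the same order as its linear part. So every
solution of the conditions (\ref{cond}) for all $i<j$ defines an affine action
of $W_p$.

By Lemma~\ref{dims}, the tuples $(v_0,\dots,v_4)$ form a space of dimension 30.
The four adjacent pairs impose no condition. The six other pairs impose two
linear equations each. These twelve equations are dependent: if $y$ spans
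$V_{024}$, we may take three of them to be
$$(v_0-v_2)\cdot y=0,\qquad (v_2-v_4)\cdot y=0,\qquad (v_4-v_0)\cdot y=0,$$
and these sum to zero. The solution space therefore has dimension at least
$30-11=19$.

If all five maps $\sigma_i$ fix a point $x$, then $v_i=x-s_ix$ for all $i$. Such
tuples form a space of dimension at most 18. Any solution outside it gives the
required action.
\end{proof}

Fix such an action, and let $\Gamma_p=\scl{\sigma_0,\dots,\sigma_4}$ be the
image of $W_p$.

\begin{theorem}
\label{cryst}
For $p=3$ and $p=5$, the group $\Gamma_p$ is an 18-dimensional crystallographic
group with point group $C_2\times Sp_4(4)$. It is the group of a regular
polytope with facets $\{5,3,3\}/2$, whose vertex figures are $\{3,3,3\}$ if
$p=3$ and $\{3,3,5\}/2$ if $p=5$. Hence $\CP_3$ and $\CP_5$ exist and are
infinite.
\end{theorem}

\begin{proof}
A finite affine group fixes the centroid of an orbit, so $\Gamma_p$ is infinite.
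Its translation subgroup $\Lambda$ has finite index, so is nonzero and finitely
generated. As $V$ is irreducible, $\Lambda$ spans $V=\Q^{18}$, and is therefore
a lattice of rank 18.

The elements $z$ and (for $p=5$) $z'$ act as translations of finite order, that
is, trivially. By Lemma~\ref{sp}, the facet group $H$ and vertex group $H'$ of
$\Gamma_p$ are the groups of the stated polytopes, and each is embedded in
$Sp_4(4)$ by $\sigma_i\mapsto t_i$. By (A) and (C), it remains to show that
$I=H\cap H'$ equals $\scl{\sigma_1,\sigma_2,\sigma_3}\cong S_4$.

If $p=3$, this $S_4$ is maximal in $H'\cong S_5$. We cannot have $I=H'$, for then
$\Gamma_p=H$ would be finite. So $I=S_4$.

Let $p=5$, and identify $I$ with its image in $Sp_4(4)$. It preserves $q$, and
also the quadratic form $q'$ with the same polar form and
$q'(a_1)=\dots=q'(a_4)=1$. The form $q+q'$ is nonzero with zero polar form, so
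it equals $(x,e')^2$ for a unique vector $e'\neq0$, which $I$ must fix. Since
$q+q'$ vanishes at $a_1$, $a_2$ and $a_3$, the vector $e'$ is a multiple of
$e=a_1+a_3$. Thus $I$ lies in the stabilizer in $O(q)$ of the singular vector
$e$.

This stabilizer is $R:O_2^+(4)=R:S_3$, where $R$ consists of the sixteen maps
$$T_w(x)=x+(x,e)w+(x,w)e+q(w)(x,e)e,\qquad w\in\scl{a_1,a_2},$$
and $\scl{t_1,t_2}$ is a complement. The element $t_1t_2$, of order 3, fixes no
nonzero $w$. Hence $|I\cap R|\equiv1\pmod 3$. Also $|I|=6\,|I\cap R|$. So if $I$
is larger than $S_4$, it contains $R$.

Suppose that it does. The elements of $R$ are commutators with $t_1t_2$, so they
have even length, and their linear parts on $V$ have traces given by $\chi$. For
$w\neq0$, the map $T_w-1$ has rank 2, and $(x,T_wx)=q(w)(x,e)^2$. The form
$q(\xi a_1+\eta a_2)=\xi^2+\xi\eta+\eta^2$ vanishes at exactly six nonzero
vectors. So $R$ has six alternating and nine non-alternating involutions, and
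the space of vectors in $V$ fixed by its linear part has dimension
$$(18-6\cdot6+9\cdot2)/16=0.$$
However, the finite groups $H$ and $H'$ fix points $x$ and $x'$, which are
distinct because $\Gamma_5$ has no fixed point. The linear part of $I$ fixes the
nonzero vector $x-x'$. This contradiction shows that $I=S_4$.
\end{proof}

For all large $k$, the subgroup $k\Lambda$ meets the finite set $HH'$ only in
the identity. By (D), each of $\CP_3$ and $\CP_5$ then has a finite regular
quotient with the same facets and vertex figures, and with group
$\Gamma_p/k\Lambda$. This quotient has $272\,k^{18}$ facets.

\section{The Remaining Universal Polytopes.}
\label{rest}

Two more polytopes have hyperbolic type. The first is handled by the standard
method of nonpositively curved complexes of groups \cite{bh}.

\begin{lemma}
\label{half}
The polytope $\{\{5,3,3\},\{3,3,5\}/2\}$ exists, and its group is infinite and
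residually finite.
\end{lemma}

\begin{proof}
Let $G=W_5/\scl{\scl{z'}}$. It maps onto $\Gamma_5$, injectively on the vertex
group. So $G$ is infinite, and is a C-group by (B). We must show that its facet
group is the whole of $[5,3,3]$, and that it is residually finite.

The boundary of the 600-cell is a flag simplicial complex. Its edges subtend
the angle $\pi/5$, so antipodal vertices are at least five edges apart. Closed
edge paths of length at most 3 in the hemi-600-cell therefore lift to closed
paths, and the hemi-600-cell is also a flag simplicial complex. By Gromov's
criterion (II.5.18 of \cite{bh}), both complexes are CAT(1) when all their
simplices are spherical with edges of length $\pi/2$.

Now $G$ is the direct limit of a simple complex of groups over a 4-simplex
$\Delta$. The local groups are the proper standard parabolic subgroups of $W_5$,
except that at one vertex $v$ of $\Delta$ the group $\scl{s_1,\dots,s_4}$ is
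replaced by its quotient by $\scl{z'}$. Give $\Delta$ the metric of a
barycentric simplex of the right-angled hyperbolic 120-cell, with $v$ at a
vertex of the 120-cell.

Away from $v$, the local developments are those of the honeycomb $\{5,3,3,5\}$
with each cell given this right-angled metric. The vertex links of that complex
are 600-cells with edges of length $\pi/2$. At $v$, the link is the
hemi-600-cell with edges of length $\pi/2$. So all local developments have
curvature at most $-1$. By Theorem II.12.28 of \cite{bh}, the local groups embed
in $G$, and the development is a CAT($-1$) complex of 120-cells. In particular
the facet group is $[5,3,3]$. Since $G$ acts properly and cocompactly on the
development, it is word hyperbolic.

Cut each 120-cell into 600 combinatorial cubes, one at each vertex. In the
resulting cube complex, the link of the centre of a face $F$ is the join of the
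link of $F$ with the boundary of the dual of $F$. Each factor is empty, a pair
of points, a pentagon, an icosahedron, a 600-cell or a hemi-600-cell, and so is
flag. The cube complex is therefore CAT(0). By Agol's theorem \cite{agol}, a
hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is
virtually special, and hence residually finite.
\end{proof}

The other cases are elementary and largely known (see \cite{mc}, \cite{hcube}
and Sections 8E and 14A of \cite{ms}). We include the arguments so that the
whole list can be checked. Here $3^k$ denotes a string of $k$ entries 3.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|l|l|c|}
\hline
No. & Rank & Facets & Vertex figures & Order of group\\
\hline
1 & $m+1$ & $\{4,3^{m-2}\}/2$ & $\{3^{m-2},4\}$ & $2^{2m-1}m!$\\
2 & $m+1$ & $\{4,3^{m-2}\}/2$ & $\{3^{m-2},4\}/2$ & $2^{2m-2}m!$\\
3 & 5 & $\{3,3,4\}$ & $\{3,4,3\}/2$ & 9216\\
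4 & 5 & $\{3,3,4\}/2$ & $\{3,4,3\}/2$ & 2304\\
\hline
5 & 5 & $\{5,3,3\}/2$ & $\{3,3,3\}$ & $\infty$\\
6 & 5 & $\{5,3,3\}/2$ & $\{3,3,4\}$ & $\infty$\\
7 & 5 & $\{5,3,3\}/2$ & $\{3,3,5\}$ & $\infty$\\
8 & 5 & $\{5,3,3\}/2$ & $\{3,3,5\}/2$ & $\infty$\\
\hline
\end{tabular}
\caption{The Universal Locally Projective Polytopes of Rank at Least 5 with no
Entry 2, up to Duality ($m\geq4$).}
\label{list}
\end{center}
\end{table}

\begin{theorem}
\label{main}
Up to duality, the universal locally projective regular polytopes of rank at
least 5 are those of Table~\ref{list}, together with the finite polytopes
having just two facets, both copies of one projective polytope. Each infinite
polytope in the table has infinitely many finite regular quotients with the
same facets and vertex figures.
\end{theorem}

\begin{proof}
Let the rank be $m+1\geq5$. After dualizing if necessary, the facets are
projective. Their type is then $\{4,3^{m-2}\}$, $\{3^{m-2},4\}$, $\{3,4,3\}$,
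$\{5,3,3\}$ or $\{3,3,5\}$. If the last entry of the Schl\"afli symbol is 2, the
group is the direct product of the facet group with $C_2$, and we obtain the
polytope with two facets. Otherwise, since the vertex figure must have the
symbol of a convex regular polytope, the possible symbols are
\begin{itemize}
\item[(i)] $\{4,3^{m-2},p\}$, with $p=3$ or $4$, or with $p=5$ and $m=4$;
\item[(ii)] $\{3,3,4,3\}$ and its dual;
\item[(iii)] $\{5,3,3,p\}$, with $p=3$, $4$ or $5$.
\end{itemize}

{\it Case} (i). The Coxeter group is a semidirect product $N:A$. Here $A$ is the
group of the simplicial polytope $\CL=\{3^{m-2},p\}$, and $N$ is the
right-angled Coxeter group generated by the $A$-conjugates $r_v$ of $s_0$. There
is one generator for each vertex $v$ of $\CL$, and two generators commute when
their vertices are adjacent. The central inversion of the cube is the product
of the $r_v$ over the $m$ vertices of the base facet of $\CL$.

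Factoring it out makes this product trivial for every facet of $\CL$. If two
facets share a ridge, and $v$ and $w$ are their vertices outside the ridge, it
follows that $r_v=r_w$. The link of a face with $m-2$ vertices is a $p$-gon
$v_1,\dots,v_p$, and so $r_{v_i}=r_{v_{i+2}}$ for all $i$ modulo $p$. If $p$ is
odd, then $r_v=r_w$ for adjacent vertices, that is, $s_0=s_1s_0s_1$. Then
$s_0s_1$ does not have order 4, and there is no polytope.

If $p=4$, put $B=\F_2^m$ and $\bar B=B/\scl{(1,\dots,1)}$. Antipodal generators
are identified, so $N$ becomes $\bar B$, on which $A=B:S_m$ acts through $S_m$.
The group is $(\bar B\times B):S_m$. Factoring out the central inversion of $A$
as well gives $(\bar B\times\bar B):S_m$. In both groups, the facet group and
vertex group are the extensions of the two direct factors by $S_m$, and they
meet in $S_m$. By (A), we obtain numbers 1 and 2.

{\it Case} (ii). We treat all three ways of making the facets or vertex figures
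of $\{3,3,4,3\}$ projective. The vertices of this tessellation form the lattice
$D$ of vectors in $\Z^4$ with even coordinate sum, and its group is
$D:[3,4,3]$. The centres of its facets are the points of $D^*\setminus D$, where
$D^*$ is the dual lattice.

The inversions in the vertices generate $2D:\{\pm1\}$. The inversions in the
facet centres generate $2D^*:\{\pm1\}$, which contains the first group. So
projective facets force projective vertex figures. The two quotient groups have
orders $16\cdot576$ and $4\cdot576$.

Both normal subgroups consist of translations and inversions, with centres of
inversion $D$ and $D^*$ respectively. Thus both quotients have vertex group
$[3,4,3]/\{\pm1\}$, and their facet groups are those of $\{3,3,4\}$ and
$\{3,3,4\}/2$, of orders 384 and 192. The cosets of the vertex group correspond
to $D/2D$ and $D/2D^*$. The vertices $e_1\pm e_i$ of a facet fall into eight
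classes modulo $2D$, and four modulo $2D^*$. In both cases, therefore, the facet
group meets the vertex group in a group of order 48, which must be $[3,4]$. By
(A), we obtain numbers 3 and 4.

{\it Case} (iii). Numbers 5 and 8 are given by Theorem~\ref{cryst}, and number
7 is the dual of the polytope of Lemma~\ref{half}. Vertex figures $\{3,3,4\}/2$
are excluded by the dual of case (i).

For vertex figures $\{3,3,4\}$, write the dual group $[4,3,3,5]$ as $N:A$, as in
case (i). Factoring out the central inversion of $A$ gives $\bar N:\bar A$,
where $\bar A$ is the group of the hemi-600-cell and $\bar N$ is the
right-angled Coxeter group on its edge graph. The cube group $C_2^4:S_4$ embeds
and meets $\bar A$ in $S_4$, so (A) gives number 6. The graph has 60 vertices and
valency 12, so it is not complete and $\bar N$ is infinite. As a finitely
generated linear group, $\bar N$ is residually finite, and hence so is
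$\bar N:\bar A$.

The last assertion follows by applying (D) to $\Gamma_3$, to $\Gamma_5$, and to
the groups of numbers 6 and 7.
\end{proof}

Together with the rank 4 classification \cite{hl,h4}, this gives the following.

\begin{corollary}
\label{five}
Let $n\geq4$. If $n\neq5$, there are only finitely many locally projective
regular polytopes of rank $n$, and all are finite. In rank 5 there are infinite
ones, and there are infinitely many finite ones.
\end{corollary}

\section{The Wider Definition.}
\label{wide}

Following \cite{mc}, call a regular polytope locally projective {\it in the wide
sense} if its minimal nonspherical sections are projective. We do not classify
these polytopes, but two results show how much larger the class is. First,
$\CP_3$ begins a series of infinite polytopes, one in each rank from 5 onwards.

\begin{theorem}
\label{series}
For $n\geq6$, let $G_n$ be the quotient of
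$W=[5,3^{n-2}]=\scl{s_0,\dots,s_{n-1}}$ by the normal closure of
$z=(s_0s_1s_2s_3)^{15}$. Then $G_n$ is the group of a regular polytope whose
4-faces are hemi-120-cells and whose vertex figures are simplices. A subgroup
of finite index in $G_n$ maps onto a nonabelian free group.
\end{theorem}

\begin{proof}
Take the reflection representation of $W$ over $\Z[\phi]$, with simple roots
$e_0,\dots,e_{n-1}$ of squared length 2. The span of $e_0,\dots,e_3$ has Gram
determinant $5-3\phi$, a unit, so it is an orthogonal direct summand. As $z$ is
$-1$ on this summand and $+1$ on its complement, $G_n$ acts on the reduction $M$
modulo 2.

As in Lemma~\ref{sp}, the subgroup $\scl{s_0,\dots,s_3}$ of $G_n$ is the group
of the hemi-120-cell, and $A=\scl{s_1,\dots,s_{n-1}}$ is $S_n$. For $k\geq4$,
the span of $e_0,\dots,e_{k-1}$ in $M$ is preserved by $s_0,\dots,s_{k-1}$ but
not by $s_k$. Since $S_k$ is maximal in $S_{k+1}$, it follows from (A) by
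induction that $\scl{s_0,\dots,s_k}$ is a C-group. This proves the first
assertion.

Let $\Omega$ be the set of nonzero linear forms $f$ on $M$. Give $f$ coordinates
$x_1,\dots,x_n\in\F_4$ by $f(e_0)=\tau x_1$ and $f(e_i)=x_i+x_{i+1}$ for
$i\geq1$. Then $A$ permutes the coordinates, while $s_0$ fixes $x_1$ and adds
$\tau^2x_1$ to every other coordinate.

Let $C=\scl{s_2,\dots,s_{n-1}}$, which commutes with $s_0$. Define a graph $X$
whose vertices are the $A$-orbits on $\Omega$. Its directed edges are the
$C$-orbits $Cf$ with $Cs_0f\neq Cf$. The edge $Cf$ runs from $Af$ to $As_0f$,
and its reverse is $Cs_0f$. A word in the generators, applied to $f\in\Omega$,
traces a path in $X$: a step from $g$ to $s_0g$ follows $Cg$ if this is an edge,
and all other steps are stationary.

Every Coxeter relator traces a contractible loop. This is immediate except for
$(s_0s_1)^5$. The five lines of the plane $\scl{e_0,e_1}$ in $M$ are spanned by
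the roots of the five reflections of $\scl{s_0,s_1}$. Each $f$ vanishes on one
of these lines, and so is fixed by a reflection. The Schreier graph of
$\scl{s_0,s_1}$ on the orbit of $f$ is therefore a path with loops at its ends.
The loops are stationary in $X$, so $(s_0s_1)^5$ also traces a contractible
loop.

We obtain a homomorphism from the stabilizer of $f$ in $W$ to the free group
$\pi_1(X,Af)$. It is onto, because $A$ is transitive on the forms making up each
vertex. The conjugates of $z$ lie in the stabilizer and have finite order, so
they lie in the kernel. Hence the stabilizer of $f$ in $G_n$ also maps onto
$\pi_1(X,Af)$.

It remains to count. The vertices of $X$ are the nonzero multisets of $n$
elements of $\F_4$, so there are $\binom{n+3}3-1$ of them. A $C$-orbit consists
of $x_1$ and a multiset of $n-1$ elements. It is fixed by $s_0$ if $x_1=0$. For
each $x_1\neq0$, exactly $c$ orbits are fixed, where $c=(n+1)/2$ for odd $n$ and
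$c=0$ for even $n$. The number of edges minus the number of vertices is thus
$$\frac32\left(\binom{n+2}3-c\right)-\binom{n+3}3+1
=\frac{(n+1)(n+2)(n-6)}{12}-\frac{3c}2+1,$$
which is at least 1 for every $n\geq6$. Some component of $X$ therefore has a
fundamental group of rank at least 2.
\end{proof}

The second result concerns the regular polytope $\CP'$ of \cite{hl}, which has
dodecahedral facets, hemi-icosahedral vertex figures, and group
$J_1=\scl{s_0,s_1,s_2,s_3}$. In that group $\omega=(s_0s_1s_2)^5$ is central in
$\scl{s_0,s_1,s_2}\cong C_2\times A_5$, and $\nu=\omega s_3$ has order 3.

\begin{theorem}
\label{janko}
There is a regular polytope of type $\{5,3,5,3\}$, with group $2^{20}:J_1$,
whose facets are copies of $\CP'$ and whose vertex figures are 11-cells.
\end{theorem}

\begin{proof}
The group $J_1$ has a self-dual irreducible module $U$ of dimension 20 over
$\F_2$. Its Brauer character takes the values $2$, $0$ and $-3$ on elements of
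orders 3, 5 and 15 \cite{modatlas}. Since $20+2\cdot2+4\cdot0-8\cdot3=0$, an
element of order 15 fixes no nonzero vector.

A standard count of composition factors shows that the subgroup $A_5$ of
$\scl{s_0,s_1,s_2}$ does fix a nonzero vector. By the character values, its
factors on $U\otimes\F_4$ are four trivial modules, four of dimension 2, and two
of dimension 4. The last two are projective, and split off. If there were no
fixed vector, then by self-duality there would be no trivial quotient. The
remaining summand would then have a submodule with four trivial factors and
three of dimension 2. But $\dim H^0-\dim H^1$ is superadditive on short exact
sequences, and equals $1$ and $-1$ on these two kinds of factor. That submodule
would therefore have a nonzero fixed vector, a contradiction.

The involution $\omega$ acts on the fixed space of $A_5$, in characteristic 2.
So some $u\neq0$ in $U$ is fixed by all of $\scl{s_0,s_1,s_2}$. In $U:J_1$, put
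$s_4=u\omega$. This is an involution commuting with $s_0$, $s_1$ and $s_2$.
Moreover $(s_4s_3)^3$ is the sum of the images of $u$ under $1$, $\nu$ and
$\nu^2$. That sum is fixed by the commuting elements $\nu$ and $s_0s_1$, whose
product has order 15, so it is zero.

Hence $\scl{s_1,s_2,s_3,s_4}$ is a quotient of the group obtained from $[3,5,3]$
by imposing $(s_1s_2s_3)^5=1$. The latter maps onto the group $L_2(11)$ of the
11-cell, and so is a C-group by (B). No polytope has hemi-icosahedral facets and
dodecahedral vertex figures \cite{h4}, so it is the group of
$\{\{3,5\}/2,\{5,3\}/2\}$, which is the 11-cell. As $L_2(11)$ is simple,
$\scl{s_1,s_2,s_3,s_4}$ is the group of the 11-cell too.

Its subgroup $\scl{s_1,s_2,s_3}\cong A_5$ has prime index, and $s_4\notin J_1$.
So it meets $J_1$ in this $A_5$, and (A) applies. Finally,
$\scl{s_0,\dots,s_4}$ contains $J_1$ and $u$, and so equals $U:J_1$ because $U$
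is irreducible.
\end{proof}

We have not identified the groups of $\CP_3$ and $\CP_5$ themselves. In
particular, we do not know whether the map from the group of $\CP_3$ onto
$\Gamma_3$ has finite kernel.

\end{document}
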